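\documentclass[runningheads]{llncs}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bp}{\mathsf{body}^+}
\newcommand{\bn}{\mathsf{body}^-}
\newcommand{\hd}{\mathsf{head}}
\newcommand{\ins}{\hat\rho}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}~~}

\begin{document}

\title{Chain Stratification for RDF Rules:\\ A Direct Correctness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Chain Stratification: A Direct Correctness Proof}
\institute{}
\maketitle

\begin{abstract}
Rules that combine negation with blank nodes can produce different graphs when they are
applied in different orders. Chain stratification, due to K\"uchenmeister, Ivliev, Arndt,
and Kr\"otzsch, restricts the order so that the result is unique, lean, and justified.
We give a short, self-contained proof of this guarantee. One lemma shows that every step of
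a derivation is an application of a chain rule. It follows that any two permitted steps
commute up to isomorphism, and uniqueness becomes a Church--Rosser argument.
We prove uniqueness and leanness for the original notion of chain stratification, also for
infinite results. The claim that all uses of negation are justified is false as published,
as two rules show. It holds, by the same proof, once one word is deleted from the
definition of negative reliance.
\end{abstract}

\section{Introduction}

RDF rule languages such as N3 allow default negation in rule bodies and blank nodes in rule
heads. Logically, such rules are existential rules with negation, and they are evaluated
with the standard chase \cite{DNR08}. Both features make the order of rule applications
matter. A rule that is applied too early may rely on the absence of a fact that is derived
later, or invent a value that turns out to be redundant.

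Dependencies between rules help to find a good order. Magka et al.\ used positive and
negative \emph{reliances} to obtain unique stable models \cite{MKH13}. Kr\"otzsch added
\emph{restraints}, which detect redundant values, and obtained unique cores \cite{KR20}.
K\"uchenmeister et al.\ refined this analysis by following whole \emph{chains} of rule
applications \cite{KIAK26}. Their main result \cite[Corollary~9]{KIAK26} says that, on a
chain-stratified ruleset, a chase that respects the resulting precedence is generating (its
uses of negation remain valid), has no alternative matches (its invented values remain
necessary), and has a unique result, which is a core if it is finite. We know of no proof
other than the original one, and it leaves two problems.

\subsubsection{Problem 1: The proof is indirect.}
The result is first argued for \emph{trails}, an undecidable relation defined through
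auxiliary chases \cite[Theorems~1 and~2]{KIAK26}. Three lemmas then transfer it from trails
to chains \cite[Lemmas~5, 7, and~8]{KIAK26}, and further properties are imported from
\cite{KR20}. Uniqueness is the most delicate part. It compares two entire chases at a
first difference, and builds a trail in one of them to expose a wrong choice in the other.

\subsubsection{Problem 2: One of the claims fails as stated.}
Consider the rules
\begin{equation}\label{eq:odd}
  \rho_1:\ p(x)\wedge\neg q(x)\to r(x) \qquad\qquad \rho_2:\ r(x)\to q(x).
\end{equation}
From $p(a)$, the chase derives $r(a)$ and then $q(a)$, which invalidates its first step.
Yet these rules are chain-stratified (Example~\ref{ex:odd}). The reason is that negative
reliances in \cite{KIAK26} only protect \emph{unsatisfied} matches, and a match is
satisfied once it has been applied. The word ``unsatisfied'' must be dropped for the chase
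to be generating. All other claims hold with or without it.

\subsubsection{Our approach.}
We work with chains throughout. After the preliminaries (Section~\ref{sec:prelim}), we
show that each step of each derivation is an application of a chain rule
(Section~\ref{sec:lift}). This is the only argument that looks inside a chain. It implies
that a rule permitted by the precedence is \emph{settled}: no possible continuation can
block it or make its nulls redundant (Section~\ref{sec:settled}). Being settled persists
when other rules are applied, so uniqueness reduces to comparing two single steps
(Section~\ref{sec:diamond}). Section~\ref{sec:main} states the resulting theorem.
The appendix has complete proofs, which use no external results.

Several ingredients are known. Tracing a step back through the steps that enabled it, and
naming variables apart, both come from \cite{KIAK26}. Lemma~\ref{lem:iso} is a form of
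Kr\"otzsch's theorem that a chase without alternative matches yields a core \cite{KR20},
which Gerlach strengthened and formalised \cite{Gerlach26}; we claim no novelty for it or
its proof. Passing from a diamond to a strip is the classical pattern of Church--Rosser
proofs \cite{Barendregt84}. Our contribution is to lift steps to chains directly, and to
isolate the persistent property that makes this pattern applicable.

\section{Preliminaries}\label{sec:prelim}

We recall the notions of \cite{KIAK26} that occur in the main result.

\para{Rules}
Terms are variables, constants, or nulls, each from a countably infinite set. A
\emph{database} is a set of variable-free atoms, called \emph{facts}. A \emph{rule} $\rho$
consists of finite null-free sets of atoms $\bp(\rho)$, $\bn(\rho)$, and $\hd(\rho)$, where
the atoms in $\bn(\rho)$ are read as negated. Variables of $\bp(\rho)$ are
\emph{universal}. All other variables occur only in $\hd(\rho)$ and are
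\emph{existential}. We fix a finite ruleset $\R$ and a null-free, possibly infinite,
database $\I$.

\para{Matches and models}
Let $\mu$ map the universal variables of $\rho$ to constants and nulls. The pair
$m=\langle\rho,\mu\rangle$ is a \emph{match} over $D$ if $\bp(\rho)\mu\subseteq D$ and
$\bn(\rho)\mu\cap D=\varnothing$. A \emph{witness} for $m$ in $D$ is an extension $\nu$ of
$\mu$ with $\hd(\rho)\nu\subseteq D$. If there is one, $m$ is \emph{satisfied} in $D$.
An unsatisfied match over $D$ is \emph{applicable} to $D$. A \emph{model} is a database to
which no match of a rule in $\R$ is applicable.

\para{The chase}
If $m$ is applicable to $D$, we can extend $\mu$ by mapping the existential variables to
distinct \emph{fresh} nulls, which do not occur in $D$. This gives a \emph{step}
$D\to D\cup\hd(\rho)\mu$. A \emph{derivation} is a finite or infinite sequence
$D_0\to D_1\to\cdots$ of steps with rules from $\R$, and its \emph{result} is
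$\bigcup_i D_i$. We always assume that $D_0$ has only finitely many nulls, so there is room
to rename nulls. A \emph{chase} is a derivation from $\I$ whose result is a model. This
includes all fair chases in the sense of \cite{KIAK26}. A chase is \emph{generating} if
every match that it applies is a match over its result.

\para{Cores}
A \emph{homomorphism} from $E$ to $E'$ is a map on terms that fixes constants and sends
facts of $E$ to facts of $E'$. It is \emph{over $D$} if it fixes all terms of $D$, and it
is an \emph{isomorphism} if it has an inverse homomorphism. A finite database is a
\emph{core} (in RDF: \emph{lean}) if all its endomorphisms are surjective.
An \emph{alternative match} over $E$ for a step that adds $\hd(\rho)\mu$ is a witness $\nu$
in $E$ for the applied match such that some null of $\hd(\rho)\mu$ is missing from
$\hd(\rho)\nu$. An alternative match in a derivation is one for some of its steps over its
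result.

\para{Reliances}
The next definition applies to arbitrary rules, not only those in $\R$.

\begin{definition}\label{def:rel}
We write $\sigma\prec^-\rho$ if some step $D\to E$ applies $\sigma$, and some unsatisfied
match of $\rho$ over $D$ is not a match over $E$. Deleting the word ``unsatisfied'' defines
the larger relation $\sigma\prec^-_*\rho$.

We write $\sigma\prec^\square\rho$ if there are databases $E_a\subseteq E_b$, where $E_a$
results from a step that applies $\rho$ and $E_b$ from a step that applies $\sigma$ with
instantiated head $H$, such that the former step has an alternative match over $E_b$ that
is not one over $E_b\setminus H$.
\end{definition}

The relations $\prec^-$ and $\prec^\square$ are those of \cite{KIAK26}. The amended
relation $\prec^-_*$ is in the manner of Magka et al.\ \cite{MKH13}.

\para{Chains}
An \emph{instance} $\ins$ of a rule in $\R$ replaces its universal variables by variables
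or constants of $\R$, and its existential variables by distinct variables not otherwise
used in $\ins$. We fix an injection $\omega$ from variables to nulls.\footnote{In
\cite{KIAK26}, $\omega$ is a bijection onto constants and nulls. We only need variables
that it maps to nulls. Constants of $\R$ are substituted directly, as in Algorithm~1 and
the N3 examples of that paper.}

\begin{definition}\label{def:chain}
Let $c=\ins_1\ldots\ins_n$ be a sequence of instances with pairwise disjoint existential
variables. Its \emph{chain rule} $\rho_c$ has the head and the existential variables of
$\ins_n$, no negated atoms, and the positive body
$\bigcup_{i\le n}\bp(\ins_i)\cup\bigcup_{i<n}\hd(\ins_i)$.
For $i<n$, let $c_i=\ins_1\ldots\ins_i$ and
\[
 J_i=\bigl(\bp(\rho_{c_i})\cup(\bp(\ins_{i+1})\setminus\hd(\ins_i))\bigr)\omega,
 \qquad J_i'=J_i\cup\hd(\ins_i)\omega .
\]
Then $c$ is a \emph{chain} if, for all $i<n$,
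\begin{description}
\item[(C1)] $J_i\to J_i'$ is a step that applies $\rho_{c_i}$ for $\omega$, and
\item[(C2)] $\langle\ins_{i+1},\omega\rangle$ is applicable to $J_i'$, but is not a match
over $J_i$.
\end{description}
It is \emph{decoupled} if every universal variable of each $\ins_{i+1}$ occurs in
$\hd(\ins_i)$ or is universal in none of $\ins_1,\ldots,\ins_i$.
\end{definition}

\begin{definition}\label{def:prec}
For $\sigma,\rho\in\R$, we write $\sigma\prec_c\rho$ if there is a decoupled chain $c$ that
starts with an instance of $\sigma$ and satisfies $\rho_c\prec^-\rho$ or
$\rho_c\prec^\square\rho$. Using $\prec^-_*$ in place of $\prec^-$ defines the larger
relation $\prec_c^*$. The ruleset is \emph{chain-stratified} if $\prec_c$ is acyclic.
\end{definition}

A chase \emph{respects} a relation $\prec$ if, whenever step $D_{i-1}\to D_i$ applies
$\rho$, no match of a rule $\sigma\prec\rho$ is applicable to
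$D_{i-1}$.\footnote{The definition in \cite{KIAK26} writes $i$ for this index. We follow
the proofs of that paper, which use $D_{i-1}$, the database on which the rule is selected.}
It then respects every subrelation of $\prec$. Our results therefore also apply if
$\prec_c$ is closed under transitivity or is defined with all chains.

\section{Lifting: From Steps to Chains}\label{sec:lift}

The precedence is defined by chains, whereas a chase consists of steps. The following
lemma connects the two. It makes no assumption on the derivation.

\begin{lemma}\label{lem:lift}
For every step of a derivation from $D$, there is a decoupled chain $c$ such that
\begin{enumerate}
\item the step is also an application of $\rho_c$, with the same instantiated head, and
\item $c$ starts with an instance of a rule that has a match applicable to $D$.
\end{enumerate}
\end{lemma}

To find $c$, we repeatedly go back to the step that completed the current positive body,
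and replace terms by variables. The test databases $J_i$ and $J_i'$ then map
homomorphically into the derivation, so (C1) and (C2) are inherited from its steps.

\begin{example}
Starting from $\{e(a,b)\}$, the rules on the left derive $p(a)$, $s(a,n)$, and $t(n,b)$.
The chain for the last step is on the right:
\[
\begin{array}{l@{\quad}|@{\quad}l}
 e(x,y)\to p(x) & e(x_1,y_1)\to p(x_1)\\
 p(x)\to\exists v.\,s(x,v) & p(x_1)\to\exists v_1.\,s(x_1,v_1)\\
 s(x,z)\wedge e(x,y)\to t(z,y) & s(x_1,v_1)\wedge e(x_1,y_2)\to t(v_1,y_2)
\end{array}
\]
The term $b$ receives two names, as it is not passed on through the heads. The chain rule
performs the last step for $x_1\mapsto a$, $v_1\mapsto n$, and $y_1,y_2\mapsto b$.
\end{example}

\section{Settled Rules: A Persistent Guarantee}\label{sec:settled}

A rule that the precedence permits now may be forbidden after the next step, since one of
its predecessors may become applicable. This makes it awkward to reorder a chase. We
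therefore use a weaker property that cannot be lost.

\begin{definition}
A rule $\rho$ is \emph{settled} at $D$ if, in every derivation from $D$,
\begin{description}
\item[(S1)] no step turns an applicable match of $\rho$ into a non-match, and
\item[(S2)] no step that applies $\rho$ has an alternative match.
\end{description}
A step $D\to E$ is \emph{safe}, written $D\Rightarrow E$, if its rule is settled at $D$.
A derivation is \emph{safe} if all its steps are.
\end{definition}

If $\rho$ is settled at $D$ and $D\to E$, then $\rho$ is settled at $E$, because this step
can be prefixed to any derivation from $E$. We call this \emph{persistence}. By (S2), safe
derivations have no alternative matches. Safety is also invariant under injective renaming
of nulls.

\begin{lemma}\label{lem:settled}
If no rule $\sigma\prec_c\rho$ has a match applicable to $D$, then $\rho$ is settled at
$D$. If the same holds for $\prec_c^*$, then every match of $\rho$ over $D$ is also a match
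over the result of every derivation from $D$.
\end{lemma}

Indeed, by Lemma~\ref{lem:lift}, an offending step is an application of a chain rule, and
this application is exactly what Definition~\ref{def:rel} asks for. In particular, a chase
that respects $\prec_c$ is safe. Chains are not needed beyond this point.

\section{Diamonds: Reordering Safe Derivations}\label{sec:diamond}

We first note that, in the absence of alternative matches, homomorphisms in both
directions are enough to obtain an isomorphism.

\begin{lemma}\label{lem:iso}
Let $M$ and $M'$ be results of derivations from $D$ without alternative matches. If
$f:M\to M'$ and $g:M'\to M$ are homomorphisms over $D$, then $f$ is an isomorphism.
\end{lemma}

The reason is that a suitable power of $g\circ f$ fixes any given stage of the derivation.
We can now compare two safe steps.

\begin{lemma}[Diamond]\label{lem:diamond}
Let $D\Rightarrow D_1$ and $D\Rightarrow D_2$ apply matches $m_1$ and $m_2$ with disjoint
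sets of fresh nulls, and let $U=D_1\cup D_2$. Then $D_1$ and $D_2$ are isomorphic over $D$,
or both of the following hold:
\[
 D_2=U\ \text{ or }\ D_2\Rightarrow U\text{ by }m_1;
 \qquad\quad
 D_1=U\ \text{ or }\ D_1\Rightarrow U\text{ by }m_2 .
\]
\end{lemma}

Neither step can block the other, so there are only three cases: neither, one, or both of
the matches become satisfied by the other step.

\begin{example}
Let $D=\{p(a),p'(a)\}$, and let $\R$ consist of $p(x)\to q(x)$ and one further rule.
With $p'(x)\to r(x)$, the two steps commute. With $p'(x)\to q(x)\wedge r(x)$, the second
step absorbs the first. If $\R$ instead consists of $p(x)\to\exists v.\,s(x,v)$ and
$p'(x)\to\exists v.\,s(x,v)$, then each step satisfies the other match, and the two
results are isomorphic.
\end{example}

Sliding the diamond along a derivation shows that any safe step may be taken first.

\begin{lemma}[Strip]\label{lem:strip}
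Let the model $M$ be the result of a safe derivation from $D$, and let $D\Rightarrow D'$.
Then some safe derivation from $D'$ has a result that is isomorphic to $M$ over $D$.
\end{lemma}

\section{Correctness of Chain Stratification}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $C$ be a finite or infinite chase that respects $\prec_c$, and let $M$ be its result.
\begin{enumerate}
\item[(a)] $C$ has no alternative matches.
\item[(b)] Every endomorphism of $M$ is an isomorphism. In particular, if $M$ is finite,
then it is a core.
\item[(c)] Every chase that respects $\prec_c$ has a result isomorphic to $M$.
\item[(d)] If $C$ respects $\prec_c^*$, then $C$ is generating.
\end{enumerate}
\end{theorem}

Parts (a), (b), and (d) follow from Lemmas~\ref{lem:settled} and~\ref{lem:iso}. For (c), we
use Lemma~\ref{lem:strip} to move the steps of one chase to the front of the other, one at
a time.

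Since ${\prec_c}\subseteq{\prec_c^*}$, a chase that respects $\prec_c^*$ has all four
properties. This is Corollary~9 of \cite{KIAK26} with the amended negative reliance, and a
finite $M$ is what is called the \emph{perfect core model} there. The proof does not use
acyclicity, whose role is to ensure that some applicable rule can always be selected.
The amendment is needed only for (d), where it cannot be omitted:

\begin{example}\label{ex:odd}
Let $\R$ consist of the rules in \eqref{eq:odd}. There are no existential variables, and
hence no restraints. If $\rho_c\prec^-\rho$, then $\rho=\rho_1$, and $\rho_c$ derives a
fact $q(t)$ while the match of $\rho_1$ for $x\mapsto t$ is unsatisfied. Then $c$ ends with
an instance of $\rho_2$, so the body of $\rho_c$ requires $r(t)$. But $r(t)$ satisfies that
match. Hence $\prec_c$ is empty and $\R$ is chain-stratified. The fair chase
\[
 \{p(a)\}\to\{p(a),r(a)\}\to\{p(a),r(a),q(a)\}
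\]
respects $\prec_c$ and is not generating. In contrast, the chain formed by $\rho_1$ and
$\rho_2$ shows $\rho_1\prec_c^*\rho_1$, so the amended condition rejects $\R$.
\end{example}

\begin{remark}
In \cite{KIAK26}, the discrepancy enters in the proof of Lemma~8, which treats an already
applied match as unsatisfied. The amendment alone does not repair the route through
trails. A trail must occur in a generating chase, so $\rho_1$ occurs in none, and the chase
above respects the trail precedence even with $\prec^-_*$. Lemma~\ref{lem:lift} avoids this
difficulty by allowing arbitrary derivations.
\end{remark}

\section{Conclusion}

We proved the semantic guarantee of chain stratification by lifting steps to chains and
applying a Church--Rosser argument to settled rules. The proof covers infinite chases, and
it shows that the one necessary amendment affects only the claim that the chase is
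generating. We did not consider the decision procedure of \cite{KIAK26} or its refinements
by constraints. Natural next steps are (1) to check that procedure for $\prec_c^*$, and
(2) to prove Lemma~\ref{lem:settled} for finer precedences, to which
Section~\ref{sec:diamond} would then apply unchanged.

\appendix

\section{Proof for Section~\ref{sec:lift}}

\begin{proof}[of Lemma~\ref{lem:lift}]
Start at the given step. As long as the instantiated positive body of the current step is
not contained in $D$, go back to the step after which it is first contained in the
database. This process ends. Number the visited steps $1,\ldots,n$ in chronological order.
Let the $i$th of them be applied to $E_i$, with instantiated positive body $B_i$ and
instantiated head $H_i$. Then $B_1\subseteq D\subseteq E_1$, and for $i<n$,
\begin{equation}\label{eq:trace}
  B_{i+1}\subseteq E_i\cup H_i\subseteq E_{i+1},\qquad B_{i+1}\not\subseteq E_i .
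\end{equation}
The first match has its positive body in $D$ and is applicable to $E_1\supseteq D$, so it
is applicable to $D$. This will give claim~2.

For $i=1,\ldots,n$, give each term $t$ of the $i$th instantiated rule a name
$\theta_i(t)$. If $t$ is a constant of $\R$, its name is $t$. Otherwise, if $i>1$ and $t$
occurs in $H_{i-1}$, its name is $\theta_{i-1}(t)$. Otherwise, its name is a variable not
used so far. Replacing terms by their names yields an instance $\ins_i$. The sequence
$c=\ins_1\ldots\ins_n$ is decoupled by construction. Its existential variables are pairwise
disjoint, since the fresh nulls of step $i$ do not occur in $H_{i-1}$.

Let $\pi$ map each variable to the term that it names. By \eqref{eq:trace}, $\pi$ maps the
body of $\rho_{c_i}$ into $E_i$, and it maps the head onto $H_i$. The existential variables
name exactly the fresh nulls of step $i$, so $\langle\rho_{c_i},\pi\rangle$ is satisfied in
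the same databases as the match of step $i$. Hence step $i$ is an application of
$\rho_{c_i}$ for $\pi$. For $i=n$, this is claim~1.

It remains to check (C1) and (C2) for $i<n$. Let $h$ fix constants and send $x\omega$ to
$x\pi$. A fact in $B_{i+1}\cap H_i$ is named by the same atom in $\ins_{i+1}$ and $\ins_i$.
Hence each atom of $\bp(\ins_{i+1})\setminus\hd(\ins_i)$ names a fact of
$B_{i+1}\setminus H_i\subseteq E_i$, and we obtain
\[
  h(J_i)\subseteq E_i,\qquad h(J_i')\subseteq E_{i+1}.
\]
The positive bodies required by (C1) and (C2) are present by the definition of $J_i$ and
$J_i'$. Every other way to fail is mapped by $h$ to a contradiction:
\begin{itemize}
\item If $J_i$ contained $z\omega$ for an existential variable $z$ of $\ins_i$, or a
witness for $\langle\rho_{c_i},\omega\rangle$, then $E_i$ would contain a fresh null of
step $i$ or a witness for its match.
\item If $J_i'$ contained a fact of $\bn(\ins_{i+1})\omega$, or a witness for
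$\langle\ins_{i+1},\omega\rangle$, then the match of step $i+1$ would not be applicable to
$E_{i+1}$.
\item If $\langle\ins_{i+1},\omega\rangle$ were a match over $J_i$, then
$B_{i+1}\subseteq E_i$, contrary to \eqref{eq:trace}.\qed
\end{itemize}
\end{proof}

\section{Proof for Section~\ref{sec:settled}}

\begin{proof}[of Lemma~\ref{lem:settled}]
Consider a derivation $D=D_0\to D_1\to\cdots$. Let $c(k)$ be the chain that
Lemma~\ref{lem:lift} provides for step $k$. Its first rule has a match applicable to $D$,
so by assumption neither $\rho_{c(k)}\prec^-\rho$ nor $\rho_{c(k)}\prec^\square\rho$ holds.

If step $k$ violated (S1), then this step would show $\rho_{c(k)}\prec^-\rho$.

Suppose that step $i$ applies $\rho$ and has an alternative match $\nu$. Let $k$ be least
with $\hd(\rho)\nu\subseteq D_k$. Then $k\ge i$, as the applied match is unsatisfied in
$D_{i-1}$. The instantiated head $H$ of step $k$ satisfies
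$D_k\setminus H\subseteq D_{k-1}$. So $\nu$ is an alternative match over $D_k$ but not over
$D_k\setminus H$, and $D_i\subseteq D_k$ shows $\rho_{c(k)}\prec^\square\rho$. Hence (S2)
holds.

Under the assumption for $\prec_c^*$, we also have $\rho_{c(k)}\not\prec^-_*\rho$ for all
$k$. Thus no step turns any match of $\rho$ into a non-match, and a match over $D$ is a
match over all $D_k$ and over their union.\qed
\end{proof}

\section{Proofs for Section~\ref{sec:diamond}}

\begin{proof}[of Lemma~\ref{lem:iso}]
Let $D=D_0\to D_1\to\cdots$ be the derivation of $M$, and let $h=g\circ f$. We show that,
for each $i$, some power $h^p$ with $p\ge1$ fixes all terms of $D_i$. For $i=0$, take
$p=1$. Suppose that $u=h^p$ fixes the terms of $D_{i-1}$, and that step $i$ adds
$H=\hd(\rho)\mu$ with the set $Z$ of fresh nulls. Then $u\circ\mu$ is a witness in $M$ for
the applied match. It is not an alternative match, so every null of $Z$ occurs in $u(H)$.
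As $u$ fixes all terms of $H$ outside $Z$, we get $Z\subseteq u(Z)$. Thus $u$ permutes the
finite set $Z$, and $u^{|Z|!}$ fixes the terms of $D_i$.

It follows that $h$ is a bijection on the terms of $M$. On each $D_i$, its inverse agrees
with some $h^{p-1}$, so the inverse is a homomorphism. Hence $g\circ f$ is an isomorphism,
and by symmetry so is $f\circ g$. Therefore $f$ is an isomorphism.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:diamond}]
By (S1), $m_1$ is a match over $D_2$, and by persistence its rule is settled at $D_2$.
So if $m_1$ is unsatisfied in $D_2$, then $D_2\Rightarrow U$ by $m_1$. Likewise, if $m_2$
is unsatisfied in $D_1$, then $D_1\Rightarrow U$ by $m_2$. If both are unsatisfied, we are
done.

Suppose that exactly one is satisfied, say $m_1$ in $D_2$. Then
$D\Rightarrow D_1\Rightarrow U$, and the witness for $m_1$ in $D_2\subseteq U$ avoids all
fresh nulls of the first step. By (S2), there are no such nulls. So the rule of $m_1$ has
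no existential variables, its instantiated head lies in $D_2$, and $D_2=U$.

If both are satisfied, then the witnesses define homomorphisms from $D_1$ to $D_2$ and
from $D_2$ to $D_1$, both over $D$. Lemma~\ref{lem:iso}, applied to the two one-step
derivations, gives an isomorphism over $D$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:strip}]
Let $D=E_0\Rightarrow E_1\Rightarrow\cdots$ have result $M$, and let $D'=D\cup H$ be
obtained by applying $m$. After renaming the nulls of $M$ outside $D$, we may assume that
the fresh nulls of $H$ do not occur in $M$. Call an index $j$ \emph{open} if $m$ is
applicable to $E_j$ and a finite safe derivation leads from $D'$ to $E_j\cup H$. Index $0$
is open. If all indices were open, then $m$ would be applicable to the model $M$. So let
$j+1$ be the first index that is not open.

By persistence, $E_j\Rightarrow E_j\cup H$. Apply Lemma~\ref{lem:diamond} to this step and
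$E_j\Rightarrow E_{j+1}$. In the first alternative, there is an isomorphism $f$ over $E_j$
from $E_{j+1}$ to $E_j\cup H$. In the second, the safe derivation from $D'$ extends to
$E_{j+1}\cup H$. Since $j+1$ is not open, $m$ is then not applicable to $E_{j+1}$, so the
lemma gives $E_{j+1}\cup H=E_{j+1}$, and we let $f$ be the identity.

In both cases, a safe derivation leads from $D'$ to $f(E_{j+1})$. Extend $f$ by the
identity to the other terms of $M$. This is an injective renaming of nulls, as the fresh
nulls of $H$ do not occur in $M$. Appending
$f(E_{j+1})\Rightarrow f(E_{j+2})\Rightarrow\cdots$ yields a safe derivation from $D'$
with result $f(M)$.\qed
\end{proof}

\section{Proof for Section~\ref{sec:main}}

\begin{proof}[of Theorem~\ref{thm:main}]
Write $C$ as $\I=D_0\to D_1\to\cdots$. By Lemma~\ref{lem:settled}, $C$ is safe, which
gives~(a). Every homomorphism is over $\I$, since $\I$ has no nulls. So (b) is
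Lemma~\ref{lem:iso} with $M'=M$ and $g$ the identity. Part~(d) is the second claim of
Lemma~\ref{lem:settled}, applied at $D_{i-1}$ to the match of step $i$.

For (c), let $M_0$ be the result of another chase that respects $\prec_c$, and hence is
safe. Apply Lemma~\ref{lem:strip} to the steps of $C$ in turn. For each step $i$, we obtain
a model $M_i$ that is the result of a safe derivation from $D_i$, and an isomorphism
$f_i:M_i\to M_{i-1}$ over $D_{i-1}$. The restriction of $f_1\circ\cdots\circ f_i$ to $D_i$
is a homomorphism from $D_i$ to $M_0$. It extends the previous such map, because $f_i$
fixes the terms of $D_{i-1}$. The union of these maps is a homomorphism from $M$ to $M_0$.
By symmetry, there is also one from $M_0$ to $M$, so $M$ and $M_0$ are isomorphic by
Lemma~\ref{lem:iso}.\qed
\end{proof}

\end{document}
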